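# Exact coherent state action and sigma model limit of the SU(1,1|2) and PSU(2,2|4) spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form, with all fermions included, the coherent state matrix elements of the one-loop PSU(2,2|4) spin chain Hamiltonian. In the SU(1,1|2) sector, an average previously known as a bosonic logarithm plus 69 fermionic terms reduces to two terms. We then prove that the sigma model is the limit of the quantum evolution, at fixed spin and with nearest-neighbour interactions. On a chain of length $J$ and for times of order $J^2$, a coherent state follows any smooth bosonic solution up to a number of magnons that is bounded uniformly in $J$. This bound is optimal. Bosonic and fermionic two-point functions converge to those of the linearized supercoset model.

**Contents.** 1 Introduction. 2 The coherent state. 3 Hamiltonian action on coherent states. 4 The sigma model. 5 Conclusion. A Sums over bonds. B Second moment of the local charge.

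## 1 Introduction

Long operators of planar $\mathcal N=4$ Yang–Mills theory allow the AdS/CFT correspondence [2] to be examined at the level of actions. Their one-loop anomalous dimensions are the energies of a spin chain [3, 4]. Kruczenski [5] observed that for large length $J$ the coherent state action of the SU(2) sector becomes the Landau–Lifshitz sigma model of a fast spinning string. The construction was carried over to other bosonic sectors [7, 8] and to sectors with fermions [9, 10]. Stefański [11] wrote the continuum model for the complete supercoset directly from its symmetry.

Bellucci and Casteill [1] treated SU(1,1|2), where compact and non-compact directions are coupled through the fermions. They found the bosonic part of the two-site average of the Hamiltonian. Its fermionic part had 69 terms, and only its continuous limit was given.

In these works the sigma model is reached by taking the fields in a path integral to be smooth and treating $1/J$ as Planck's constant. This step is supported by semiclassical arguments and Bethe ansatz comparisons [6, 12], and by numerical work [13]. The rigorous derivations of Landau–Lifshitz dynamics known to us require a large spin or a long-range mean-field interaction [14, 15]. For the nearest-neighbour spin-½ chain, the recent paper [16] treats wave packets of two magnons, whereas a sigma model solution contains of order $J$ magnons.

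Here both steps of [1] are improved, for the whole PSU(2,2|4) chain and its oscillator subsectors.

1. The lattice Hamiltonian is found exactly as a function of one supermatrix, equation (3.5).
2. The passage to the sigma model is proved, with the optimal error (Section 4.2). To our knowledge this is new even for the spin-½ Heisenberg chain.

The first step starts from Zwiebel's representation of the Hamiltonian as an average over rotations [17]. The second combines the counting of excitations used for Bose gases [19] with the relative energy used for the classical Landau–Lifshitz equation [20]. The two quantum estimates that make this combination work at fixed spin are the main technical contribution.

Section 2 sets up the coherent states, and Section 3 computes the Hamiltonian. Section 4 derives the sigma model and proves convergence to it. Section 5 concludes, and the two estimates are proved in the appendices.

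## 2 The coherent state

Take two multiplets of oscillators $a_A$, $b_B$, with Fock vacuum $|0\rangle$. The one-site space $V$ consists of the states with equal numbers of $a$ and $b$ quanta. We call this number $N$ the *level*. The numbers of bosons|fermions in the two multiplets select the sector:

| sector | $a$ | $b$ |
|---|---|---|
| SU(2) | $0\vert1$ | $0\vert1$ |
| SL(2) | $1\vert0$ | $1\vert0$ |
| SU(1,1\|2) | $1\vert1$ | $1\vert1$ |
| PSU(2,2\|4) | $2\vert2$ | $2\vert2$ |

In the notation of [1], the SU(1,1|2) creation operators are $(a^\dagger,c_3^\dagger)$ and $(b^\dagger,c_2)$, and $N=J_0-R_0$. Everything below holds for any two non-empty multiplets.

Let $\mathfrak g$ be the span of $1$, $a^\dagger_Aa_{A'}$, $b_B^\dagger b_{B'}$, $a^\dagger_Ab^\dagger_B$ and $b_Ba_A$. Each generator $T\in\mathfrak g$ splits as $T_++T_0+T_-$, with parts that change the level by $1,0,-1$, and

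$$\|T\varphi\|\le C\|(N+1)\varphi\|,\qquad |\langle\varphi,T\psi\rangle|\le C\|(N+1)^{1/2}\varphi\|\,\|(N+1)^{1/2}\psi\|. \tag{2.1}$$

Let $z,w$ be even supermatrices whose boson–boson blocks have norm less than one. With $\bar b_B=(-1)^{|B|}b_B$, the coherent states are

$$|z\rangle=e^{a^\dagger z\,b^\dagger}|0\rangle,\qquad \langle w|=\langle0|e^{\bar b\,w\,a}. \tag{2.2}$$

They are adjoint when $w_{BA}=(-1)^{|B|}\overline{z_{AB}}$. Up to normalization, the state of [1] is $|z\rangle$, and the four entries of $z$ are its four level-one amplitudes divided by its vacuum amplitude. In Wick's theorem a closed loop with $m$ factors of $z$ contributes $\mathrm{str}(wz)^m/m$, so

$$\langle w|z\rangle=\mathrm{Ber}(1-wz)^{-1}. \tag{2.3}$$

For bosonic configurations we also use a global description. Let $g$ belong to the group generated by the $e^{iT}$ with $T$ even and Hermitian, and put

$$v=gNg^{-1}\in\mathfrak g,\qquad |v\rangle=g|0\rangle,\qquad \omega_v(T)=\langle v|T|v\rangle. \tag{2.4}$$

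The operator $v\ge0$ counts excitations above $|v\rangle$, and $v|v\rangle=0$. In particular $\omega_v(v)=\omega_v(dv)=\omega_v([v,T])=0$.

## 3 Hamiltonian action on coherent states

### 3.1 The two-site Hamiltonian

Write $T^{(k)}$ for $T$ acting at site $k$. The operators

$$L_+=a_1^\dagger\cdot a_2-b_2^\dagger\cdot b_1,\qquad L_-=L_+^\dagger,\qquad L_z=\tfrac12[L_+,L_-]$$

generate an $su(2)$ that commutes with every $T^{(1)}+T^{(2)}$. On $V\otimes V$ one has $L_z=0$. With $L^2=j(j+1)$, the Hamiltonian of [4] is

$$H_{12}=2h(j),\qquad h(j)=\sum_{m=1}^j\frac1m,\qquad H=\sum_{k=1}^JH_k, \tag{3.1}$$

where $H_k=H_{k,k+1}$ and the chain is periodic. This $j$ agrees with the label used in [1, 4]. Indeed their $j$-th SL(2) primary is proportional to $L_-^j(a_1^\dagger b_2^\dagger)^j|00\rangle$, and $(a_1^\dagger b_2^\dagger)^j|00\rangle$ is a highest weight of $L$-spin $j$.

Let $R(\theta)=e^{\theta(L_--L_+)}$. It rotates the site index of both $a^\dagger$ and $b^\dagger$ by the angle $\theta$. Its compression to $V\otimes V$ is the Legendre polynomial $P_j(1-2u)$, where $u=\sin^2\theta$. The integral $\int_0^1(1-P_j(1-2u))\,du/u=2h(j)$ then gives the representation of [17]:

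$$H_{12}=\int_0^1\frac{du}{u}\,\bigl(1-R(\theta)\bigr)\quad\text{between states of }V\otimes V. \tag{3.2}$$

Put $n=N^{(1)}+N^{(2)}$, let $\Pi$ project on $j=0$, and let $\Pi'=1-\Pi$. We shall need five properties.

**(i)** The $a$ quanta and the $b$ quanta each carry $L$-spin at most $n/2$. Hence $j\le n$ and $2\Pi'\le H_{12}\le2n$.

**(ii)** $T^{(2)}-T^{(1)}$ is a component of an $L$-vector, so $T^{(2)}$ changes $j$ by at most one.

**(iii)** The graded permutation is $R(\pi/2)=(-1)^j$. Thus $\Pi D\Pi=0$ whenever $D$ changes sign under the exchange of the sites.

**(iv)** $N^{(1)}-N^{(2)}$ is twice the $z$-component of the spin of the $a$ quanta. In a singlet the three components have equal mean square, so
$$\Pi\,(N^{(1)}-N^{(2)})^2\,\Pi\le\tfrac13n(n+2).$$

**(v)** We have $L^2=L_+L_-$ and $L_-(\varphi\otimes|0\rangle)=a_2^\dagger\cdot a_1(\varphi\otimes|0\rangle)$. So averaging $L^2$ over one site in the state $|0\rangle$ leaves $N$ on the other. By covariance, averaging in $|v\rangle$ leaves the operator $v$.

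### 3.2 Exact matrix elements

Let $r$ be the $2\times2$ rotation matrix, $\mathbf z=\mathrm{diag}(z_1,z_2)$, $\mathbf w=\mathrm{diag}(w_1,w_2)$ and $M_{ik}=1-w_iz_k$. The operator $R(\theta)$ replaces $\mathbf z$ by $r\mathbf zr^T$. By (2.3), the inverse of $\langle w_1,w_2|R(\theta)|z_1,z_2\rangle$ is

$$\mathrm{Ber}(1-\mathbf wr\mathbf zr^T)=\mathrm{Ber}(r-\mathbf wr\mathbf z)=\mathrm{Ber}\begin{pmatrix}\cos\theta\,M_{11}&-\sin\theta\,M_{12}\\ \sin\theta\,M_{21}&\cos\theta\,M_{22}\end{pmatrix}.$$

Assume that $M_{11}$ and $M_{22}$ are invertible, as they are for adjoint states. The Schur complement turns the last expression into $\mathrm{Ber}M_{11}\,\mathrm{Ber}M_{22}\,\mathrm{Ber}(1-uX)$, where

$$X=1-M_{22}^{-1}M_{21}M_{11}^{-1}M_{12}. \tag{3.3}$$

Expanding $w_2,z_2$ about $w_1,z_1$ gives the exact factorization

$$X=-(1-w_2z_2)^{-1}(w_1-w_2)(1-z_1w_1)^{-1}(z_1-z_2). \tag{3.4}$$

Inserting this in (3.2), we obtain the first result:

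$$\boxed{\;\langle H_{12}\rangle\equiv\frac{\langle w_1,w_2|H_{12}|z_1,z_2\rangle}{\langle w_1|z_1\rangle\langle w_2|z_2\rangle}=\int_0^1\frac{du}{u}\left[1-\frac1{\mathrm{Ber}(1-uX)}\right]\;} \tag{3.5}$$

The first order in $u$ also gives $\langle L^2\rangle=-\mathrm{str}X$. Since $L^2$ is the two-site Casimir, $\mathrm{str}X$ is the square $(\vec n_2-\vec n_1)^2$ of [1].

For SU(1,1|2), write $X=\begin{pmatrix}x&\beta_1\\ \beta_2&y\end{pmatrix}$ with $\beta_1,\beta_2$ odd. Then

$$\frac1{\mathrm{Ber}(1-uX)}=\frac{1-uy}{1-ux}+\frac{u^2\beta_1\beta_2}{(1-ux)^2},$$

and the complete average is

$$\langle H_{12}\rangle=(x-y)\,\ell(x)+\beta_1\beta_2\,\ell'(x),\qquad \ell(x)=\frac{\log(1-x)}{x}. \tag{3.6}$$

Without fermions, $x=(\vec n_2-\vec n_1)^2_{sl2}$ and $y=(\vec n_2-\vec n_1)^2_{su2}$, and (3.6) is the bosonic formula of [1].

For PSU(2,2|4), let $X$ have generic eigenvalues $(x_1,x_2|y_1,y_2)$. Partial fractions give

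$$\langle H_{12}\rangle=\frac{(x_1-y_1)(x_1-y_2)}{x_1(x_1-x_2)}\log(1-x_1)+(x_1\leftrightarrow x_2). \tag{3.7}$$

The supermatrix $X$ is the cross ratio familiar from four-point functions of half-BPS operators. Equation (3.7) can be read as a twist-two partial wave sum of the kind studied in [18].

## 4 The sigma model

### 4.1 Continuous limit

Put $\varepsilon=1/J$ and $\sigma_k=k\varepsilon\in\mathbb R/\mathbb Z$, and let primes denote $\partial_\sigma$. We rescale time so that the evolution operator is $e^{-iJ^2tH}$. For smooth fields $X=O(\varepsilon^2)$, and (3.5) gives $\langle H_{12}\rangle=-\mathrm{str}X+O(\varepsilon^4)$. The leading term of the coherent state action is therefore

$$S=J\int dt\,d\sigma\;\mathrm{str}\Bigl[i(1-wz)^{-1}w\,\partial_tz-(1-wz)^{-1}w'(1-zw)^{-1}z'\Bigr]. \tag{4.1}$$

This is the supercoset model of [1, 11] in local coordinates.

By (v), the two neighbours act on a site through $2v+\varepsilon^2v''+\dots$. The equation of motion is thus $i\partial_t|v\rangle=v''|v\rangle$ up to a phase. Equivalently,

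$$\partial_tv=i[v,v''],\qquad\text{and then}\qquad(\partial_t\omega_v)(T)=\omega_v(i[v'',T]). \tag{4.2}$$

The conserved energy is $E=\frac12\int\omega_v(v'')\,d\sigma$.

For a $\mathfrak g$-valued function $f$, even or odd, define

$$\mathcal Lf=i[v,f'']+2i[v',f']. \tag{4.3}$$

By (4.2), both $f=v$ and $f=v''$ solve $\partial_tf=\mathcal Lf$. The Jacobi identity shows that $\delta v=[f,v]$ solves the linearization of (4.2) exactly when

$$[\partial_tf-\mathcal Lf,\,v]=0. \tag{4.4}$$

To write this in components, take $g^{-1}fg=F_++F_-$, $A=g^{-1}g'$ and $D_\mu=\partial_\mu+\mathrm{ad}(g^{-1}\partial_\mu g)_0$. Then (4.4) reads

$$D_tF_\pm=\pm i\Bigl(D_\sigma^2F_\pm-\bigl[A_\pm,\,[A_+,F_-]+[A_-,F_+]\bigr]\Bigr). \tag{4.5}$$

This is a linear Schrödinger system on the circle with smooth coefficients, so smooth data can be evolved in both time directions. For odd $f$ it is the equation of the fermions in the background $v$.

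### 4.2 The quantum evolution

Fix a solution $v=gNg^{-1}$ of (4.2), with $g$ smooth on $(\mathbb R/\mathbb Z)\times[0,t_*]$. A subscript $k$ means evaluation at $(\sigma_k,t)$, and $\omega_k=\omega_{v_k}$. Define

$$|\mathbf v\rangle=\bigotimes_k|v_k\rangle,\qquad N_k=v_k^{(k)},\qquad\mathcal M=\sum_kN_k.$$

Thus $\mathcal M(t)$ counts magnons above the classical solution at time $t$. For smooth $f$, define

$$S(f)=\varepsilon\sum_kf_k^{(k)},\qquad\delta S(f)=S(f)-\varepsilon\sum_k\omega_k(f_k),\qquad\Phi_t(f)=J^{1/2}\delta S(f).$$

Constants $C$ and $O(\cdot)$ terms may depend on $g$, $t_*$ and the test functions, but never on $J\ge4$.

**Theorem.** *Let $\psi(t)=e^{-iJ^2tH}|\mathbf v(0)\rangle$ and $0\le t\le t_*$.*

*(a) For every site $k$ and every smooth $f$,*
$$\langle\psi(t),\mathcal M(t)\psi(t)\rangle\le C,\qquad\bigl\|(1-|v_k\rangle\langle v_k|)^{(k)}\psi(t)\bigr\|^2\le\frac CJ,\qquad\|\delta S(f)\psi(t)\|\le\frac C{\sqrt J}.$$

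*(b) Let $f$ be a smooth solution of (4.4) and $\tilde f(\sigma)$ any smooth function, each even or odd. Then*
$$\langle\mathbf v(0)|\,\Phi_0(\tilde f)^\dagger\,e^{iJ^2tH}\Phi_t(f(t))\,e^{-iJ^2tH}\,|\mathbf v(0)\rangle=\int d\sigma\,\bigl[\omega_v(\tilde f^\dagger f)-\omega_v(\tilde f^\dagger)\omega_v(f)\bigr]_{t=0}+O(J^{-1/2}).$$

*(c) If $v(\cdot,0)$ is not constant, then $\liminf_{J\to\infty}\langle\psi(t),\mathcal M(t)\psi(t)\rangle>0$ for all sufficiently small $t>0$.*

Part (c) shows that the bound on $\mathcal M$ in (a) cannot be improved to $o(1)$.

### 4.3 Relative energy

Let $U=\bigotimes_kg_k$ and $H_v=UHU^{-1}$. Conjugating by $U^{-1}$ defines the *co-moving frame*. In that frame $|\mathbf v\rangle$ is the vacuum $\Omega$, $N_k$ is $N^{(k)}$, and $H_v$ is $H$.

Let $\Delta=\sum_k(N+1)^{(k)}$ in the original frame. It commutes with $H$, and its eigenspaces are finite-dimensional. All vectors below have finite moments of $\Delta$ of every order, so no domain questions arise.

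We measure the distance from $|\mathbf v\rangle$ by two positive forms,

$$\kappa(\varphi)=J\langle\varphi,H_v\varphi\rangle,\qquad\nu(\varphi)=\varepsilon\sum_k\|N_k\varphi\|^2+\varepsilon\|\varphi\|^2.$$

An operator $\mathcal R$ is called *negligible* if $|\langle\varphi,\mathcal R\varphi\rangle|\le C(\sqrt{\kappa\nu}+\nu)$ for all $\varphi$.

One simple bound is used repeatedly. In the co-moving frame, let the $O_k$ be generators with zero vacuum average, or operators $|i\rangle\langle0|$ or $|0\rangle\langle i|$ with $|i\rangle$ of level one. If their coefficients are bounded, then

$$\Bigl\|\sum_kO_k^{(k)}\varphi\Bigr\|^2\le CJ^2\nu(\varphi). \tag{4.6}$$

The parts of $O_k$ that annihilate $|0\rangle$ obey $\|O_k\varphi\|\le C\|N_k\varphi\|$, and Cauchy–Schwarz gives (4.6) for them. For a raising part of fixed parity, the squared norm exceeds that of its adjoint by at most the average of a graded commutator. That commutator is a sum of one-site terms, bounded by $C(\mathcal M+J)$. This proves (4.6), and in particular

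$$\|\Phi(f)\varphi\|^2\le CJ\nu(\varphi)\le C\|(\mathcal M+1)\varphi\|^2. \tag{4.7}$$

The two main estimates are proved in Appendices A and B.

**Lemma 1.** *For smooth $f$, the operators*
$$\mathcal R_0=JH-E-\delta S(v'')-JH_v,$$
$$\mathcal R(f)=iJ^2[H,S(f)]-\varepsilon\sum_k\omega_k(i[v'',f])+\delta S(\mathcal Lf)$$
*are negligible. Both satisfy $\|(\mathcal M+1)\mathcal R|\mathbf v\rangle\|\le C\varepsilon^{1/2}$.*

**Lemma 2.** *Let $\psi$ be a unit vector in the subspace $\Delta\le KJ$. Put $\alpha=\varepsilon\langle\mathcal M\rangle$ and $\delta=\|(JH-E)\psi\|$. Then $\nu(\psi)\le C_K(\alpha+\delta^2+\varepsilon)$.*

For any two solutions $\varphi(t),\psi(t)$ of the Schrödinger equation, (4.2) gives

$$\frac d{dt}\langle\varphi,\delta S(f)\psi\rangle=\bigl\langle\varphi,\bigl(\delta S(\partial_tf-\mathcal Lf)+\mathcal R(f)\bigr)\psi\bigr\rangle. \tag{4.8}$$

Take a normalized solution in the subspace $\Delta\le KJ$, and define its relative energy

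$$\mathcal E=\langle JH-E-\delta S(v'')\rangle.$$

Lemma 1 gives $|\mathcal E-\kappa|\le C(\sqrt{\kappa\nu}+\nu)$, and hence $\kappa\le2\mathcal E+C\nu$. By Lemma 2, for $C_1$ large enough,

$$\Lambda\equiv2\mathcal E+C_1(\alpha+\delta^2+\varepsilon)\ \ge\ \kappa+\nu.$$

The quantities $\langle H\rangle$, $E$ and $\delta$ are constant in time, and $\alpha=\langle\delta S(v)\rangle$. Since $v$ and $v''$ solve $\partial_tf=\mathcal Lf$, equation (4.8) yields

$$\dot\alpha=\langle\mathcal R(v)\rangle,\qquad\dot{\mathcal E}=-\langle\mathcal R(v'')\rangle.$$

Therefore $|\dot\Lambda|\le C(\kappa+\nu)\le C\Lambda$, and Grönwall's inequality gives

$$(\kappa+\nu)\big|_t\le Ce^{Ct}\,(\kappa+\nu+\delta^2)\big|_{t=0}. \tag{4.9}$$

All three forms are quadratic, so (4.9) holds without normalization.

We apply it to $\psi_0=|\mathbf v(0)\rangle$ and $\varphi_0=\Phi_0(\tilde f)\psi_0$.

For $\psi_0$ we have $\kappa=0$ and $\nu=\varepsilon$. Also $(JH-E)\psi_0=\mathcal R_0\psi_0+\delta S(v'')\psi_0$, where the last term has one magnon and norm $O(\varepsilon^{1/2})$. Lemma 1 then gives

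$$\|(\mathcal M+1)(JH-E)\psi_0\|\le C\varepsilon^{1/2}. \tag{4.10}$$

In the co-moving frame, $\varphi_0$ is a one-magnon state with amplitude $\varepsilon^{1/2}\zeta(\sigma_k)$ at site $k$, with $\zeta$ smooth. Thus $\kappa=\sum_k\|\zeta_{k+1}-\zeta_k\|^2\le C\varepsilon$ and $\nu\le C\varepsilon$. Moreover

$$(JH-E)\varphi_0=\Phi_0(\tilde f)(JH-E)\psi_0+\varepsilon^{1/2}J^2[H,S(\tilde f)]\psi_0.$$

The first term is $O(\varepsilon^{1/2})$ by (4.7) and (4.10). The second is $O(\varepsilon^{1/2})$ by the last assertion of Lemma 1.

It remains to remove the cutoff on $\Delta$. The level components of $|v\rangle$ decay geometrically, uniformly in $\sigma$, so $\langle\psi_0,e^{\lambda\Delta}\psi_0\rangle\le e^{CJ}$ for some $\lambda>0$. For $K$ large, the parts of $\psi_0$ and $\varphi_0$ with $\Delta>KJ$ are $O(e^{-J})$, even after multiplication by a fixed power of $\Delta$. This persists in time because $[H,\Delta]=0$. Our forms are bounded by powers of $\Delta$, so these tails do not affect the estimates. We conclude that

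$$\kappa+\nu\le C\varepsilon\qquad\text{for }\psi(t)\text{ and for }\varphi(t)=e^{-iJ^2tH}\varphi_0. \tag{4.11}$$

*Proof of (a).* The first bound follows from $\langle\mathcal M\rangle\le J\nu$, and the third from (4.7).

For the second, work in the co-moving frame and put $q_k=\|(1-|0\rangle\langle0|)^{(k)}\psi\|$. By (iii), $|q_{k+1}-q_k|\le2\|\Pi'_k\psi\|$. By (i), $\sum_k\|\Pi'_k\psi\|\le\sqrt\kappa\le C\varepsilon^{1/2}$. Since $\min_kq_k^2\le\alpha\le C\varepsilon$, every $q_k^2$ is $O(\varepsilon)$. ∎

### 4.4 Fermionic and bosonic fluctuations

*Proof of (b).* If $f$ solves (4.4), then $\partial_tf-\mathcal Lf$ preserves the level in the co-moving frame. After subtraction of its vacuum average it is bounded by $CN$, so $\delta S(\partial_tf-\mathcal Lf)$ is negligible.

By polarization, a negligible operator satisfies

$$|\langle\varphi,\mathcal R\psi\rangle|\le C\,(\kappa+\nu)(\varphi)^{1/2}\,(\kappa+\nu)(\psi)^{1/2}.$$

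Equations (4.8) and (4.11) now give $\frac d{dt}\langle\varphi(t),\Phi_t(f)\psi(t)\rangle=O(J^{-1/2})$. At $t=0$ this matrix element is a Riemann sum for the integral in (b). ∎

*Proof of (c).* Solve (4.5) backwards from time $t$, with $F_+(t)=0$ and $F_-(t)=A_-(t)=-A_+(t)^\dagger$. Then

$$F_+(0)=it\,[A_+,[A_+,A_-]]+O(t^2).$$

By singular value decomposition, $A_+=\sum_i\lambda_iS_i$, where the $S_i$ are raising operators of mutually commuting $su(2)$ or $su(1,1)$ algebras. The double commutator is $\sum_i\pm2\lambda_i^3S_i$, which is non-zero wherever $v'\ne0$.

Choose $\tilde f=f(0)$. For small $t>0$, the integral in (b) is $\int\|F_+(0)|0\rangle\|^2d\sigma>0$. On the other hand, $F_-$ annihilates $|0\rangle$, so (2.1) and (4.11) give

$$|\langle\varphi(t),\Phi_t(f)\psi(t)\rangle|\le C\varepsilon^{1/2}\,\langle\mathcal M+J\rangle_{\varphi(t)}^{1/2}\,\langle\mathcal M\rangle_{\psi(t)}^{1/2}\le C\,\langle\mathcal M\rangle_{\psi(t)}^{1/2}.$$

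Hence $\langle\mathcal M\rangle_{\psi(t)}$ stays away from zero. ∎

## 5 Conclusion

The lattice action of the one-loop chain is given by (3.5) to all orders in the fermions and in the lattice spacing. For SU(1,1|2) it reduces to (3.6). The associated sigma model governs the exact quantum evolution: at each site, the probability of departing from the classical solution is $O(1/J)$. The proof uses the symmetry of the chain and makes no use of integrability.

The dynamical theorem has some limits. It concerns smooth bosonic backgrounds over a fixed interval of sigma model time, on the periodic chain before projection on cyclic states. It establishes the fermionic action at quadratic order. The higher fermionic terms are contained exactly in (3.5), but their effect on the dynamics lies beyond the accuracy of part (b). Higher loops are not treated. There the known quantum correction to the coherent state average [6] would have to be included in the relative energy.

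## Appendix A. Sums over bonds

This appendix proves Lemma 1.

### A.1 Form of the operators

A two-site operator $Y$ has *order* $d$ if $(n+1)^sY(n+1)^{-s-d}$ is bounded for each real $s$, uniformly in $k,t,J$. Orders add under products and are preserved by adjoints. We use three examples.

- Generators have order 1.
- Group elements in a compact set have order 0. This follows from Grönwall's inequality, because $[(n+1)^s,T](n+1)^{-s}$ is bounded.
- $[H_{12},T^{(2)}]$ has order 1. By (ii), $T^{(2)}$ splits into three parts that change $j$ by $0,\pm1$. Each is a weighted average of conjugates of $T^{(2)}$ by $e^{i\theta j}$, so each has order 1. The commutator multiplies them by differences of $2h(j)$, which are bounded by 2.

Put $\nabla f_k=J(f_{k+1}-f_k)$. Invariance of $H_k$ gives

$$iJ^2[H,S(f)]=i\sum_k[H_k,(\nabla f_k)^{(k+1)}].$$

In the co-moving frame the true bond Hamiltonian is $\gamma^{-1}H_k\gamma$, where $\gamma=(g_k^{-1}g_{k+1})^{(k+1)}$. Taylor's formula in the lattice spacing, with integral remainder, therefore puts both operators of Lemma 1 in the form

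$$\mathcal R=\sum_k\Bigl([H_k,F(\sigma_k)^{(k+1)}]+\varepsilon Y_k\Bigr). \tag{A.1}$$

Here $F=g^{-1}g'$ for $\mathcal R_0$, and $F=ig^{-1}f'g$ for $\mathcal R(f)$.

Each $Y_k$ is a sum of one-site generators and of averages of the operators $\gamma_s^{-1}[[H_k,T],\tilde T]\gamma_s$ and $\gamma_s^{-1}[H_k,T]\gamma_s$. In these, $\gamma_s=g(\sigma_k)^{-1}g(\sigma_k+s)$ with $0\le s\le\varepsilon$. Hence $Y_k$ has order 2. Replacing $\gamma_s$ by 1 shows that the parts of $Y_k|00\rangle$ and $Y_k^\dagger|00\rangle$ above level two are $O(\varepsilon)$.

### A.2 Vacuum and one-magnon matrix elements

Let $|k,i\rangle$ be the state with one magnon of type $i$ at site $k$. We claim that

$$\langle\Omega|\mathcal R|\Omega\rangle=O(\varepsilon),\qquad\langle k,i|\mathcal R|\Omega\rangle=O(\varepsilon^2),\qquad\langle\Omega|\mathcal R|k,i\rangle=O(\varepsilon^2). \tag{A.2}$$

We check this in the original frame. The difference $K_{12}=H_{12}-L^2$ vanishes for $j\le1$, and so on levels 0 and 1. Measured from $v_k$, the state $|v_k,v_{k+1}\rangle$ has level at most one up to $O(\varepsilon^2)$. After one generator is applied or one magnon is inserted, this remains true up to $O(\varepsilon)$. These errors keep their size when multiplied by powers of $n$.

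It follows that $K_{12}$ has average $O(\varepsilon^4)$ and one-magnon elements $O(\varepsilon^3)$. Likewise $[K_{12},T^{(2)}]$ has average $O(\varepsilon^3)$ and one-magnon elements $O(\varepsilon^2)$. We may thus replace $H_{12}$ by $L^2$ in (A.2) and use (v).

For $\mathcal R_0$, note that $H_v|\mathbf v\rangle=0$. The average is $J\sum_k\omega_k(v_{k+1})-E=O(\varepsilon)$. The one-magnon elements are those of

$$J(v_{k-1}+v_{k+1})-\varepsilon v_k''=2Jv_k+O(\varepsilon^3),$$

and $v_k$ annihilates $|v_k\rangle$.

For $\mathcal R(f)$, the average of the commutator is

$$iJ\sum_k\omega_k([v_{k-1}+v_{k+1},f_k])=\varepsilon\sum_k\omega_k(i[v'',f])+O(\varepsilon^2).$$

Its one-magnon elements at site $k$ are those of

$$i[v_{k-1},\nabla f_{k-1}]-i[v_{k+1},\nabla f_k]=-\varepsilon(\mathcal Lf)_k+O(\varepsilon^2).$$

The other two terms of $\mathcal R(f)$ cancel these leading parts. This proves (A.2).

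### A.3 The estimate

We return to the co-moving frame. Write $p=|00\rangle\langle00|$, and use

$$\sum_k\|\Pi'_k\varphi\|^2\le\varepsilon\kappa,\qquad\sum_k\|n_k\varphi\|^2\le4J\nu.$$

*The commutators in (A.1).* Put $\hat F=[N,F]$ and

$$D=[H_{12},F^{(2)}]-(\hat F^{(2)}-\hat F^{(1)}).$$

On level one, $H_{12}$ is one minus the permutation. This gives $Dp=pD=0$. Also $\Pi D\Pi=0$ by (iii), and $D$ has order 1. Writing $D=\Pi'D+\Pi D\Pi'$, we find

$$|\langle\varphi,D\varphi\rangle|\le C\|\Pi'\varphi\|\,\|n\varphi\|.$$

The sum over bonds is at most $C\sqrt{\kappa\nu}$.

After summation by parts, the terms $\hat F^{(k+1)}-\hat F^{(k)}$ become $\varepsilon$ times bounded one-site generators, which we absorb in $Y_k$. Since $D$ has no matrix elements with $\Omega$, it remains to treat $\varepsilon\sum_kY_k$, which still satisfies (A.2).

At this point the norm bound of Lemma 1 follows. The vacuum and one-magnon parts of $\mathcal R\Omega$ are controlled by (A.2). The rest is a sum of $J$ vectors of size $O(\varepsilon)$, also after multiplication by $\mathcal M+1$, and these are orthogonal unless their bonds overlap.

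*The blocks of $Y_k$.* The block $(1-p)Y(1-p)$ is bounded by $Cn^2$ and contributes at most $C\nu$. In the block $pYp$ we may replace $p$ by 1, again with an error $Cn^2$. This leaves the scalar $\langle\Omega|\mathcal R|\Omega\rangle=O(\varepsilon)$, which is negligible.

The remaining blocks are $|\eta\rangle\langle00|$, with $\eta=(1-p)Y|00\rangle$, and the adjoint of a block of the same type. We split $\eta$ by levels.

*Levels above two.* This part of $\eta$ is $O(\varepsilon)$, so it contributes at most $C\varepsilon\|\varphi\|^2\le C\nu$.

*Level one.* Here $|\eta\rangle\langle00|$ is a combination of terms $|i\rangle\langle0|\otimes|0\rangle\langle0|$ and their mirror images. Replacing the projector $|0\rangle\langle0|$ by 1 costs at most $Cn^2$. The resulting one-site operators have the coefficients $\langle k,i|\mathcal R|\Omega\rangle=O(\varepsilon^2)$. They contribute at most $C\varepsilon\|\varphi\|^2$.

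*Level two.* A non-zero vector of level two with $j=0$ cannot be orthogonal to all the states $|i,i'\rangle$ with one magnon on each site. Otherwise $(N^{(1)}-N^{(2)})^2$ would equal 4 on it, while (iv) gives the bound $8/3$. Hence $\eta$ is a combination of the $|i,i'\rangle$, plus a vector annihilated by $\Pi$.

The latter vector contributes at most $C\varepsilon\sum_k\|\Pi_k'\varphi\|\,\|\varphi\|\le C\sqrt{\kappa\nu}$. What is left is a finite number of pair creation terms

$$\varepsilon\sum_kc_kB_k\tilde B_{k+1},\qquad B=|i\rangle\langle0|,\quad\tilde B=|i'\rangle\langle0|,\quad|c_k|\le C.$$

For any operators $O_l$ on the ring one has the identity

$$O_{k+1}=\frac1{J-1}\sum_{l\ne k}O_l-\sum_{l\ne k-1,k}\varrho_{l-k}\,(O_{l+1}-O_l),\qquad\varrho_m=1-\frac m{J-1}, \tag{A.3}$$

where $m=l-k$ is taken in $\{1,\dots,J-2\}$ modulo $J$. Since $B\tilde B=0$ on a single site, (A.3) gives

$$\sum_kc_kB_k\tilde B_{k+1}=\frac1{J-1}\Bigl(\sum_kc_kB_k\Bigr)\Bigl(\sum_l\tilde B_l\Bigr)-\sum_l\mathcal A_l\,(\tilde B_{l+1}-\tilde B_l),$$

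with $\mathcal A_l=\sum_{k\ne l,l+1}\varrho_{l-k}c_kB_k$.

By (4.6), the first term has average at most $CJ\nu$. In the second, $\mathcal A_l$ commutes with $\Pi_l$, and $\tilde B_{l+1}-\tilde B_l$ is bounded and has no $\Pi$–$\Pi$ block by (iii). The $l$-th summand is therefore bounded by

$$C\|\Pi'_l\varphi\|\,\bigl(\|\mathcal A_l\varphi\|+\|\mathcal A_l^\dagger\varphi\|\bigr)\le CJ\sqrt\nu\,\|\Pi_l'\varphi\|.$$

The sum over $l$ is at most $CJ\sqrt{\kappa\nu}$. Multiplying by $\varepsilon$ completes the proof of Lemma 1. ∎

## Appendix B. Second moment of the local charge

This appendix proves Lemma 2. We work in the original frame, and all averages are taken in $\psi$. Define

$$N^*_{k+1}=v_k^{(k+1)},\qquad n_k=N_k+N^*_{k+1},\qquad m_k=N_k-N^*_{k+1},\qquad\mathcal M_k=\mathcal M-N_k-N_{k+1}.$$

The positive operators $H_k$, $n_k$ and $\mathcal M_k$ commute with each other. By covariance, properties (i)–(iv) hold with $n_k$ and $m_k$ in place of $n$ and $N^{(1)}-N^{(2)}$. By (2.1), the difference $N_{k+1}-N_{k+1}^*$ is bounded by $C\varepsilon(N_{k+1}+1)$, both in norm and as a form.

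Each $Q\in\{\mathcal M,\mathcal M_k,n_k\}$ satisfies $0\le Q\le C\Delta$ and changes $\Delta$ by at most one. Compressing $Q$ to the subspace $\Delta\le KJ+2$ shows that, for $\varphi$ in the subspace $\Delta\le KJ+1$,

$$\langle\varphi,Q\varphi\rangle\le CJ\|\varphi\|^2,\qquad\|Q\varphi\|^2\le CJ\langle\varphi,Q\varphi\rangle. \tag{B.1}$$

This applies to $\psi$, $\Pi'_k\psi$ and $n_k\psi$. Put

$$G=\sum_k\langle N_k^2\rangle,\qquad W=\sum_k\langle H_k(\mathcal M_k+n_k)\rangle,\qquad P=\sum_k\langle N_kN_{k+1}\rangle.$$

Then $G\le\|\mathcal M\psi\|^2\le CJ^2\alpha$ and $\sum_k\|n_k\psi\|^2\le C(G+1)$.

*Bound on $W$.* We have

$$W=\mathrm{Re}\langle H\psi,\mathcal M\psi\rangle-\sum_k\mathrm{Re}\langle H_k\psi,(N_{k+1}-N^*_{k+1})\psi\rangle.$$

The first term is at most $E\alpha+\varepsilon\delta\|\mathcal M\psi\|\le E\alpha+C\delta\sqrt\alpha$.

By (i), $H_k^2\le2H_kn_k$, so $\sum_k\|H_k\psi\|^2\le2W$. The second term is thus at most $C\varepsilon\sqrt{W(G+J)}\le C\sqrt{W(\alpha+\varepsilon)}$. Hence

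$$W\le C(\alpha+\delta^2+\varepsilon). \tag{B.2}$$

*Bound on $G$ in terms of $P$.* Use $n_k^2=m_k^2+4N_kN^*_{k+1}$. By (iv) and $m_k^2\le n_k^2$,

$$\|m_k\psi\|^2\le2\|m_k\Pi_k\psi\|^2+2\|m_k\Pi_k'\psi\|^2\le\tfrac23\langle n_k(n_k+2)\rangle+2\|n_k\Pi'_k\psi\|^2.$$

Therefore

$$\langle N_k^2\rangle\le\langle n_k^2\rangle\le4\langle n_k\rangle+6\|n_k\Pi_k'\psi\|^2+12\langle N_kN^*_{k+1}\rangle.$$

By (B.1) and (i), $\|n_k\Pi_k'\psi\|^2\le CJ\langle H_kn_k\rangle$. Summing over $k$ gives

$$G\le C\bigl(\langle\mathcal M\rangle+1+JW+P\bigr). \tag{B.3}$$

*Bound on $P$.* Apply (A.3) with $O_l=N_l$:

$$P\le\frac{\langle\mathcal M^2\rangle}{J-1}-\sum_l\langle\mathcal A_l(N_{l+1}-N_l)\rangle,\qquad0\le\mathcal A_l=\sum_{k\ne l,l+1}\varrho_{l-k}N_k\le\mathcal M_l.$$

The first term is at most $C\langle\mathcal M\rangle$ by (B.1). In the second, write $N_{l+1}-N_l=-m_l+(N_{l+1}-N^*_{l+1})$. The bracket contributes at most

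$$C\varepsilon\bigl(\langle\mathcal M^2\rangle+J\langle\mathcal M\rangle\bigr)\le C\langle\mathcal M\rangle.$$

For $m_l$ we use $\Pi_lm_l\Pi_l=0$, $m_l^2\le n_l^2$ and (B.1):

$$|\langle\mathcal A_lm_l\rangle|\le2\|\mathcal M_l^{1/2}\Pi'_l\psi\|\,\|\mathcal M_l^{1/2}n_l\psi\|\le C\langle H_l\mathcal M_l\rangle^{1/2}\sqrt J\,\|n_l\psi\|.$$

Thus $P\le C\langle\mathcal M\rangle+C\sqrt{JW(G+1)}$.

Inserting this in (B.3) and absorbing the square root gives $G\le C(\langle\mathcal M\rangle+1+JW)$. Together with (B.2),

$$\nu=\varepsilon(G+1)\le C(\alpha+\delta^2+\varepsilon),$$

which is Lemma 2. ∎

## References

1. S. Bellucci, P.-Y. Casteill, *Sigma model from SU(1,1|2) spin chain*, hep-th/0602007.
2. J. Maldacena, hep-th/9711200.
3. J. A. Minahan, K. Zarembo, hep-th/0212208.
4. N. Beisert, *The complete one-loop dilatation operator of N=4 super Yang–Mills theory*, hep-th/0307015.
5. M. Kruczenski, *Spin chains and string theory*, hep-th/0311203.
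6. M. Kruczenski, A. V. Ryzhov, A. A. Tseytlin, hep-th/0403120.
7. B. Stefański, A. A. Tseytlin, hep-th/0404133.
8. S. Bellucci, P.-Y. Casteill, J. F. Morales, C. Sochichiu, hep-th/0409086.
9. R. Hernández, E. López, hep-th/0410022; S. Bellucci, P.-Y. Casteill, J. F. Morales, hep-th/0503159.
10. B. Stefański, A. A. Tseytlin, hep-th/0503185.
11. B. Stefański, *Landau–Lifshitz sigma-models, fermions and the AdS/CFT correspondence*, arXiv:0704.1460.
12. J. A. Minahan, A. Tirziu, A. A. Tseytlin, hep-th/0509071.
13. G. Misguich, N. Pavloff, V. Pasquier, arXiv:1905.08756.
14. M. Moser, A. Prets, W. L. Spitzer, *Time evolution of spin waves*, cond-mat/9909146.
15. J. Fröhlich, A. Knowles, E. Lenzmann, *Semi-classical dynamics in quantum spin systems*, arXiv:0709.4561.
16. M. Kwaśnicki, M. Napiórkowski, S. Petrat, M. Pietruszka, *Dynamics of low energy wave packets in the one-dimensional quantum Heisenberg ferromagnet*, arXiv:2610.17883.
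17. B. I. Zwiebel, *From scattering amplitudes to the dilatation generator in N=4 SYM*, arXiv:1111.0083, Section 2.3 and references therein.
18. F. A. Dolan, H. Osborn, hep-th/0412335; R. Doobary, P. Heslop, arXiv:1508.03611.
19. P. Pickl, *A simple derivation of mean field limits for quantum systems*, arXiv:0907.4464.
20. E. Dumas, F. Sueur, arXiv:1304.5694, Section 3.1.
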